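\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Hyp{{\mathbb H}}
\def\cP{{\mathcal P}}
\def\len{\operatorname{length}}

\title{Quasi-homomorphisms on mapping class groups\\ from twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina and Fujiwara found infinitely many independent
quasi-homomorphisms on a mapping class group that are bounded on curve
stabilizers and on the subgroups that descend along coverings. We give a
short proof of their theorem that relies only on twisting about closed
geodesics. It uses neither the curve complex nor pseudo-Anosov theory, and
it treats orientable and non-orientable surfaces together.
\end{abstract}

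\section{Introduction}

A real function $h$ on a group $G$ is a {\it quasi-homomorphism} if its
{\it defect} $\sup|h(gg')-h(g)-h(g')|$ is finite. Write $QH(G)$ for the
space of these functions modulo the bounded ones. We take $G=MCG(S)$, the
group of isotopy classes of all homeomorphisms of a compact connected
surface $S$. A covering $p:S\to S'$ of degree at least 2 determines the
{\it D-subgroup} $D(p)$, formed by the classes of those $\phi$ for which
$p\phi=\phi'p$ for some homeomorphism $\phi'$ of $S'$. By a {\it curve} we
mean a simple closed curve, up to isotopy, that is not boundary parallel
and bounds neither a disk nor a M\"obius band.

The following is the main theorem of Bestvina and Fujiwara \cite{bf07},
who were led to it by the first order theory of free groups.

\begin{thm}\label{main}
Assume that $MCG(S)$ is not virtually abelian, and let $C_1,\dots,C_k$ be
cyclic subgroups. Then $QH(MCG(S))$ has an infinite-dimensional subspace
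all of whose representatives are bounded
\begin{enumerate}[(1)]
\item on each $C_i$,
\item on the stabilizer of every curve, and
\item on every D-subgroup.
\end{enumerate}
There are two exceptions. For the closed torus (3) is omitted, and for
$\#^3\R P^2$ the curve with orientable complement is omitted from (2).
\end{thm}

The exceptions are not listed in \cite{bf07}, but they are forced.
Multiplication by 2 on $\R^2/\Z^2$ is a covering whose D-subgroup is the
whole mapping class group, and the exceptional curve in $\#^3\R P^2$ is
fixed by every mapping class.

A quasi-homomorphism that is bounded on finitely many subgroups is bounded
on their product, so we also recover the application in \cite{bf07}.

\begin{cor}
In the setting of Theorem \ref{main}, $MCG(S)$ is not a finite union of
products $H_1\cdots H_m$ in which each $H_i$ is cyclic or is a subgroup
allowed in (2) or (3).
\end{cor}

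The original proof applies the counting functions of \cite{fuj} to the
curve complex. It needs the hyperbolicity of that complex \cite{mm1}, weak
proper discontinuity of the action \cite{bf02}, and non-orientable versions
of both. For (3) it also needs quasi-convexity of lifted curve complexes,
and pseudo-Anosov maps with prescribed singularities, built case by case.
There are now general constructions of quasi-homomorphisms from contracting
elements \cite{bbf}, including ones that vanish on suitable subgroups
\cite{hw}. To get (3) from these, one must still supply a contracting
element and control the geometry of $D(p)$.

None of this is used here. Our quasi-homomorphisms count occurrences of
three consecutive large twists. The middle twist is about a curve that cuts
off a subsurface of Euler characteristic $-1$, and the outer two prevent
large twisting about any curve disjoint from it. In a D-subgroup, by
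contrast, such a twist is always accompanied by a disjoint one, so the count
is zero. We assume only standard facts about curves and geodesics on
surfaces \cite{fm}, homogenization \cite{cal}, and the known mapping class
groups of surfaces with $\chi\ge-1$.

Several ingredients come from earlier work. Our twisting distance is a
variant of the annular projection distance of Masur and Minsky \cite{mm2},
and Lemma \ref{twist} is well known for orientable surfaces. Its part (c) is
Behrstock's inequality \cite{beh}, which has an elementary proof due to
Leininger \cite{man}, and part (d) is the finiteness axiom of \cite{bbf}.
Step 1 in Lemma \ref{cover} is the annular case of a lemma of Rafi and
Schleimer \cite{rs}, which they prove using Teichm\"uller geodesics. The
gates of Section \ref{gates}, their order and condition (B) are modeled on
Bowditch's annulus systems \cite{bow}. Chains of walls are glued in
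\cite{pz}, and nested half-spaces are counted, in the manner of Brooks, in
\cite{fft}. Sequences of curves like the one in Section \ref{proof} are
studied in \cite{llr}. We prove what we need of all of these. The proofs of
two standard lemmas, and the smallest surfaces, are left to the Appendix.

\section{Twisting and D-subgroups}\label{twisting}

Let $\chi(S)<0$, and give the interior of $S$ a complete hyperbolic metric
of finite area. Curves are then simple closed geodesics. A {\it multicurve}
is a nonempty union of disjoint curves, and its {\it lifts} are the lines
over it in $\Hyp^2$. To {\it cross} means to have a transverse intersection.

Let $\gamma$ be a two-sided curve, $A$ a lift, and $t$ a generator of the
stabilizer of $A$ in $\pi_1(S)$. The ends of $A$ cut the circle at infinity
into two open arcs. A {\it chart} along $A$ identifies each arc with $\R$ so
that $t$ acts as $u\mapsto u+1$. A line crossing $A$ then has ends $(u,v)$,
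and we call $v-u$ its {\it slope}. The {\it metric chart} is given by
orthogonal projection to $A$, with $\len(\gamma)$ as the unit. We use two
observations.

\begin{enumerate}[(S1)]
\item {\it If the slopes of $\ell$ and $\ell'$ differ by more than an
integer $r\ge1$, then $\ell$ crosses $r$ consecutive translates $t^j\ell'$.}
Indeed, $(u,v)$ crosses $(u'+j,v'+j)$ exactly when $j$ is strictly between
$u-u'$ and $v-v'$.
\item {\it A change of chart alters a difference of slopes by less than 2.}
Indeed, if $f$ is a homeomorphism of $\R$ commuting with $u\mapsto u+1$,
then any two values of $f(u)-u$ differ by less than 1.
\end{enumerate}

For multicurves $x,y$ crossing $\gamma$, put
$$d_\gamma(x,y)=\sup|\operatorname{slope}(\ell)-\operatorname{slope}(\ell')|,$$
taken over all charts and all lifts $\ell$ of $x$ and $\ell'$ of $y$ that
cross $A$. This is symmetric and satisfies the triangle inequality. It does
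not depend on $A$, $t$ or the metric, and
$d_{g\gamma}(gx,gy)=d_\gamma(x,y)$ for $g\in MCG(S)$, because lifts of
homeomorphisms extend equivariantly to the circle at infinity.

\begin{lemma}\label{twist}
Let $\gamma,\delta$ be two-sided curves, $T$ a Dehn twist about $\delta$,
and $x,y$ multicurves crossing $\gamma$.
\begin{enumerate}[(a)]
\item If $x$ does not cross $y$, then $d_\gamma(x,y)\le1$.
\item If $\gamma=\delta$, then $d_\gamma(x,T^nx)$ is within 3 of $|n|$. If
$\gamma$ is disjoint from $\delta$, then $d_\gamma(x,T^nx)\le3$.
\item If $\delta$ crosses $\gamma$ and $d_\gamma(x,\delta)>3$, then $x$
crosses $\delta$ and $d_\delta(x,\gamma)\le4$.
\item $d_\gamma(x,y)$ is finite, and for fixed $x,y$ it exceeds 6 for only
finitely many $\gamma$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. The next lemma contains everything we need
about coverings.

\begin{lemma}\label{cover}
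Let $\alpha$ be a separating curve, one of whose sides $Y$ has
$\chi(Y)=-1$. Let $p:S\to S'$ be a covering of degree $e\ge2$, and let $x,y$
be preimages of curves in $S'$. If $x,y$ cross $\alpha$ and
$d_\alpha(x,y)>8$, then they cross a two-sided curve $\gamma$ disjoint from
$\alpha$ with
$$d_\gamma(x,y)\ge\frac{d_\alpha(x,y)-2}{|\chi(S)|}.$$
\end{lemma}

\begin{proof}
Pull back the metric from $S'$. Then $\pi_1(S')$ acts on $\Hyp^2$, permuting
the lifts of $x$ and the lifts of $y$. Work in the metric chart along a lift
$A$ of $\alpha$. By (S2) there are lifts $\ell$ of $x$ and $\ell'$ of $y$
whose slopes differ by some $s\ge d_\alpha(x,y)-2>6$.

\smallskip
{\bf Step 1.} {\it The geodesic $\alpha'=p(\alpha)$ is simple.} Otherwise
$B=gA$ crosses $A$ for some $g\in\pi_1(S')$. The slope of $B$ differs by more
than 3 from that of $\ell$ or $\ell'$, say $\ell$. By (S1), after translating
$\ell$, we may assume that $B$ crosses $\ell$, $t\ell$ and $t^2\ell$.

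The lifts of $x$ that cross $A$ form a sequence, which $t$ shifts by some
number $k$ of places. So $t'=gtg^{-1}$ shifts the lifts of $x$ that cross
$B$ by $k$ places. The lifts met between $\ell$ and $t^2\ell$ are the same
along $A$ and along $B$, and come in the same order, since they are the lifts
that separate $\ell$ from $t^2\ell$. Hence, after inverting $t'$ if
necessary, $t^{-1}t'$ preserves both $\ell$ and $t\ell$. A nontrivial deck
transformation preserves at most one line. So $t'=t$ and $B=A$, a
contradiction.

\smallskip
{\bf Step 2.} {\it $\alpha'$ is two-sided.} Otherwise $\pi_1(S')$ contains a
glide reflection along $A$, which changes the signs of slopes. By Lemma
\ref{twist}(a), all slopes of lifts of $x$ and $y$ then lie in
$[-\frac12,\frac12]$, contrary to $s>6$.

\smallskip
{\bf Step 3.} {\it $p^{-1}(\alpha')$ has a component $\gamma\ne\alpha$.}
Otherwise $Y$ covers a component $Y'$ of $S'\setminus\alpha'$. The degree is
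$e$, because the collar on each side of $\alpha'$ has connected preimage.
This gives $-1=e\chi(Y')$, which is impossible.

\smallskip
By Step 2, $\gamma$ is two-sided. It has a lift $gA$ with $g\in\pi_1(S')$.
In the metric chart along $gA$, the slopes of $g\ell$ and $g\ell'$ differ by
$s\len(\alpha)/\len(\gamma)\ge s/e$. Finally, $e\le|\chi(S)|$.
\end{proof}

\section{Counting gates}\label{gates}

Let a group $G$ act on a set $X$. A {\it gate} is an ordered pair
$P=(P^-,P^+)$ of disjoint subsets of $X$, called its {\it sides}. Write
$P<Q$ if $P^+\cup Q^-=X$. This implies $P^-\subset Q^-$, so the relation is
transitive. In a chain $P_1<\dots<P_n$, a point outside $P_i^+$ lies in
$P_j^-$ for all $j>i$. Therefore
\begin{equation}\label{once}
\text{a point lies outside }P_i^-\cup P_i^+\text{ for at most one }i.
\end{equation}

Fix a $G$-invariant family $\cP$ of gates. For $U,V\subset X$, let $c(U,V)$
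be the supremum of the lengths $n\ge0$ of chains in $\cP$ with
$U\subset P_i^-$ and $V\subset P_i^+$ for all $i$. We omit braces around
single points.

\begin{lemma}\label{count}
Suppose that
\begin{enumerate}[(A)]
\item $c(x,y)<\infty$ for all $x,y\in X$, and
\item for all $P,Q\in\cP$, some side of $P$ misses some side of $Q$.
\end{enumerate}
Put $\omega(x,y)=c(x,y)-c(y,x)$ and fix $x_0\in X$. Then
$h(g)=\omega(x_0,gx_0)$ is a quasi-homomorphism of defect at most 9, and
$|h(g)-\omega(x,gx)|\le18$ for all $x\in X$ and $g\in G$.
\end{lemma}

\begin{proof}
We claim that for any $x,y,z\in X$,
\begin{equation}\label{tripod}
-2\le c(x,y)-c(x,\{y,z\})-c(\{x,z\},y)\le1.
\end{equation}
For the upper bound, apply (\ref{once}) to $z$ and a chain from $x$ to $y$.
For the lower bound, take chains $P_1<\dots<P_m$ from $x$ to $\{y,z\}$ and
$Q_1<\dots<Q_n$ from $\{x,z\}$ to $y$. Each is a chain from $x$ to $y$, so we
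may assume $m,n\ge2$. Since
$$x\in P_m^-\cap Q_1^-,\qquad y\in P_m^+\cap Q_1^+,\qquad
z\in P_m^+\cap Q_1^-,$$
condition (B) gives $P_m^-\cap Q_1^+=\emptyset$. A point outside
$P_{m-1}^+\cup Q_2^-$ would lie in this intersection. Thus $P_{m-1}<Q_2$, and
we obtain a chain of length $m+n-2$ from $x$ to $y$.

By (\ref{tripod}), the sums $c(x,y)+c(y,z)+c(z,x)$ and
$c(y,x)+c(z,y)+c(x,z)$ each equal the same sum of six terms, up to an error
in $[-6,3]$. Hence
$$|\omega(x,y)+\omega(y,z)+\omega(z,x)|\le9.$$
As $\omega$ is antisymmetric and $G$-invariant, one application of this
inequality bounds the defect. Two applications, along $x_0,x,gx,gx_0$, give
the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

In this section $\chi(S)\le-2$ or $S$ is a one-holed torus. The Appendix
reduces the remaining cases to the latter. Let $G=MCG(S)$ and let $X$ be the
set of multicurves. We start from a filling pair, whose existence is also
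checked in the Appendix.

\begin{lemma}\label{fill}
There are two-sided curves $\alpha,\beta$ such that every curve crosses at
least one of them. If $\chi(S)\le-2$, we can take $\alpha$ to cut off a
subsurface of Euler characteristic $-1$.
\end{lemma}

By Lemma \ref{twist}(d) there is $M\ge3$ such that
$d_\gamma(\alpha,\beta)\le M$ whenever this is defined. Put
$N=20(M+|\chi(S)|)$. Let $\alpha_i$ be $\alpha$ for even $i$ and $\beta$ for
odd $i$, and let $T_i$ be a Dehn twist about $\alpha_i$. Define $g_0=1$ and
$$g_i=T_1^{N}T_2^{2N}\cdots T_i^{iN},\qquad \gamma_i=g_i\alpha_i.$$
Then $\{\gamma_i,\gamma_{i+1}\}=g_i\{\alpha,\beta\}$. For $i\ge1$, the curve
$\gamma_{i+1}$ is the image of $\gamma_{i-1}$ under the $iN$-th power of a
twist about $\gamma_i$. For $i\ge1$ write $d_i=d_{\gamma_i}$ and set
\begin{align*}
L_i&=\{x\in X\mid x\text{ crosses }\gamma_i\text{ and }
d_i(x,\gamma_{i-1})\le4\},\\
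R_i&=\{x\in X\mid x\text{ crosses }\gamma_i\text{ and }
d_i(x,\gamma_{i+1})\le4\}.
\end{align*}
One should picture these as the multicurves to the left and to the right of
$\gamma_i$.

\begin{lemma}\label{sides}
\begin{enumerate}[(i)]
\item If $x\in L_i$ and $y\in R_i$, then $|d_i(x,y)-iN|\le11$.
\item If a multicurve $x$ and a two-sided curve $\gamma$ lie one in $L_i$ and
the other in $R_i$, then $x$ crosses $\gamma$ and $d_\gamma(x,\gamma_i)\le4$.
\item $L_i\subset L_{i+1}$ and $R_{i+1}\subset R_i$. Also $\gamma_j\in L_i$
for $j<i$, and $\gamma_j\in R_i$ for $j>i$.
\item For $i\ge2$ we have $R_{i-1}\cup L_{i+1}=X$, and a multicurve not
crossing $\gamma_i$ lies in both sets.
\item If $m\ge1$ and a two-sided curve $\gamma$ crosses $\gamma_0$ and
$\gamma_m$ but is none of $\gamma_1,\dots,\gamma_{m-1}$, then
$d_\gamma(\gamma_0,\gamma_m)\le3M+8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters (a)--(c) refer to Lemma \ref{twist}. Part (i) follows from (b),
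and (ii) from (i) and (c). By (a), $\gamma_{i-1}\in L_i$ and
$\gamma_{i+1}\in R_i$. Taking these curves as $\gamma$ in (ii) gives the
inclusions in (iii), and the rest of (iii) follows.

(iv) If $x$ does not cross $\gamma_i$, then it crosses $\gamma_{i-1}$ and
$\gamma_{i+1}$, and lies in both sets by (a). If $x$ crosses $\gamma_i$, then
$d_i(x,\gamma_{i-1})>3$ or $d_i(x,\gamma_{i+1})>3$ by (i), and (c) applies.

(v) Let $j$ be the largest index in $[1,m]$ with $\gamma\in R_j$, or $j=0$ if
there is none. Let $j'=\min(j+3,m)$. If $j'<m$, then $\gamma\notin R_{j+1}$,
so $\gamma\in L_{j'}$ by (iv). In all cases $\gamma$ crosses $\gamma_j$ and
$\gamma_{j'}$, and (ii), (iii) and (a) give
$$d_\gamma(\gamma_0,\gamma_j)\le4,\qquad d_\gamma(\gamma_{j'},\gamma_m)\le4.$$
Now pass from $\gamma_j$ to $\gamma_{j'}$ in at most three steps, skipping
the $\gamma_i$ that are disjoint from $\gamma$. No two skipped curves are
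consecutive. A step to the next curve changes $d_\gamma$ by at most $M$, and
a step over a skipped curve changes it by at most $3\le M$, by (b).
\end{proof}

\begin{prop}\label{family}
For every set $I$ of positive integers there is a quasi-homomorphism $h_I$
on $G$ that is bounded on all curve stabilizers and all D-subgroups, and
satisfies $h_I(g_{4n+2})=|I\cap[1,n]|$ for all $n\ge1$.
\end{prop}

\begin{proof}
Roman numerals refer to Lemma \ref{sides}. For $k\ge1$ let
$$P_k=(L_{4k-1},R_{4k+1}),\qquad \cP=\{gP_k\mid g\in G,\ k\in I\}.$$
By (i) and (iii), if $x\in gP_k^-$ and $y\in gP_k^+$, then
\begin{equation}\label{three}
|d_{g\gamma_i}(x,y)-iN|\le11\qquad\text{for }i=4k-1,\,4k,\,4k+1.
\end{equation}
In particular the two sides are disjoint. Fix an expression $gP_k$ for each
gate in $\cP$, and call $g\gamma_{4k}$ its {\it center}. The center lies in
neither side, since it does not cross itself. So by (\ref{once}) the gates of
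a chain have distinct centers.

\smallskip
{\bf Step 1. The hypotheses of Lemma \ref{count}.} By (\ref{three}), every
center $\gamma$ in a chain from $x$ to $y$ has $d_\gamma(x,y)>6$. So (A)
follows from Lemma \ref{twist}(d).

For (B), attach to the gate $gP_k$ the filling pair
$g\gamma_{4k},g\gamma_{4k+1}$. Given $P,Q\in\cP$, choose crossing curves
$\gamma$ and $\delta$ from their respective pairs. By (\ref{three}) and the
triangle inequality, $d_\gamma(x,\delta)>3$ for all $x$ in one of the sides
of $P$. By Lemma \ref{twist}(c), any two points $x,x'$ of that side have
$d_\delta(x,x')\le8$. By (\ref{three}) for $Q$, that side cannot meet both
sides of $Q$.

Let $h_I$ be given by Lemma \ref{count} with $x_0=\alpha=\gamma_0$.

\smallskip
{\bf Step 2. The values.} Let $m=4n+2$, so that $g_m\gamma_0=\gamma_m$.
Suppose that $\gamma_0$ and $\gamma_m$ lie in opposite sides of $gP_k$, and
let $i\in\{4k-1,4k\}$. By (\ref{three}) and (v), $g\gamma_i=\gamma_j$ for
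some $0<j<m$. Comparing (\ref{three}) with (i) gives $|iN-jN|\le22$, so
$j=i$. Thus $k\le n$, and $g$ fixes $\gamma_{4k-1}$ and $\gamma_{4k}$. It
follows that $gP_k^-\subset gL_{4k}=L_{4k}$, and this set does not contain
$\gamma_m\in R_{4k}$. Therefore $c(\gamma_m,\gamma_0)=0$.

The same argument shows that the centers in a chain from $\gamma_0$ to
$\gamma_m$ are among the $\gamma_{4k}$ with $k\in I\cap[1,n]$. Conversely, the
$P_k$ with $k\in I\cap[1,n]$ form such a chain, by (iii) and (iv). Hence
$h_I(g_m)=c(\gamma_0,\gamma_m)=|I\cap[1,n]|$.

\smallskip
{\bf Step 3. Curve stabilizers.} If $g$ fixes a curve $x$, then
$\omega(x,gx)=0$, so $|h_I(g)|\le18$.

\smallskip
{\bf Step 4. D-subgroups.} Let $p:S\to S'$ have degree at least 2, so that
$\chi(S)\le-2$. If $S'$ contains no curve, then it is a pair of pants, and
$MCG(S')$ and $D(p)$ are finite. Otherwise $D(p)$ permutes the preimages of
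curves in $S'$. It then suffices to show that two such preimages $x,y$ never
lie in opposite sides of a gate, for this gives $|h_I|\le18$ on $D(p)$.

Suppose that they do. Replacing $p$ by $pg$ for a homeomorphism $g$, we may
assume $x\in L_{i-1}$ and $y\in R_{i+1}$ with $i=4k$. As $\gamma_i$ is a
translate of $\alpha$, Lemma \ref{cover} and (\ref{three}) give a two-sided
curve $\gamma$ disjoint from $\gamma_i$ with
$$d_\gamma(x,y)\ge(N-13)/|\chi(S)|>11.$$
But $\gamma\in R_{i-1}\cap L_{i+1}$ by (iv). So (ii) and Lemma \ref{twist}(b)
give the contradiction
$$d_\gamma(x,y)\le d_\gamma(x,\gamma_{i-1})
+d_\gamma(\gamma_{i-1},\gamma_{i+1})+d_\gamma(\gamma_{i+1},y)\le4+3+4.
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $r=1,2,\dots$ let $I_r$ be the set of $r$-th powers. Then
$h_{I_r}(g_{4n+2})=\lfloor n^{1/r}\rfloor$, so the $h_{I_r}$ are linearly
independent in $QH(G)$. Their span satisfies (2) and (3). For $g\in G$, the
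map $h\mapsto\lim h(g^n)/n$ is a linear functional on $QH(G)$, and it
vanishes exactly when $h$ is bounded on $\langle g\rangle$
\cite[\S2.2]{cal}. So (1) holds on a subspace of codimension at most $k$ in
this span.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{twist}}

(a) This is (S1) with $r=1$.

\smallskip\noindent
(b) Support $T$ in a thin annulus about $\delta$, and consider the
complementary regions of the preimage of this annulus. If $\gamma\ne\delta$,
lift $T^n$ so that it is the identity on the region containing $A$. If
$\gamma=\delta$, lift it so that it is the identity on one region adjacent to
$A$. It then equals $t^{\pm n}$ on the other adjacent region.

In both cases the lift commutes with $t$. Each of the two arcs at infinity
contains an end of a lift of $\delta$ that borders the relevant region. In
the first case these two points are fixed. In the second, one is fixed and
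the other moves by $\pm n$. As in (S2), every other point of each arc moves
by the same amount, up to an error less than 1. So slopes change by $0$ or by
$\pm n$ respectively, up to an error less than 2. Now apply (a) to $x$.

\smallskip\noindent
(c) By (S1), some lift $\ell$ of $x$ crosses three consecutive translates
$B_{-1},B_0,B_1$ of a lift of $\delta$, and $A$ crosses them too. The lines
$B_{\pm1}$ lie on opposite sides of $B_0$, and cut off arcs $J_{\pm1}$ at
infinity facing away from $B_0$. Each of $\ell$ and $A$ has one end in
$J_{-1}$ and one in $J_1$. In any chart along $B_0$ the arcs $J_{\pm1}$ have
length at most 1, since otherwise $B_{\pm1}$ would cross its own translate,
while $\delta$ is simple. So the slopes of $\ell$ and $A$ differ by at most
2. By (a), passing to other lifts of $x$ and $\gamma$ adds at most 2.

\smallskip\noindent
(d) Finiteness follows from (a) and (S2). If $d_\gamma(x,y)>6$, then by (S2)
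some lift $\ell$ of $x$ or $y$ has slope of absolute value at least 2 in the
metric chart. Let $\lambda=\len(\gamma)$ and let $\theta$ be the angle
between $\ell$ and $A$. The projection of $\ell$ to $A$ has length at least
$2\lambda$, so $\sin\theta\le1/\cosh\lambda$ by the formula for the angle of
parallelism. The point of $A$ midway between $\ell$ and $t\ell$ has distance
$\rho$ from each of them, where
$$\sinh\rho=\sinh(\lambda/2)\sin\theta\le\sinh(\lambda/2)/\cosh\lambda.$$
The right side tends to 0 as $\lambda\to\infty$. But distinct lifts of $x$,
and distinct lifts of $y$, are a definite distance apart. So $\lambda$ is
bounded in terms of $x$ and $y$, which leaves finitely many $\gamma$. \qed

\subsection{Proof of Lemma \ref{fill}}

In a one-holed torus any two distinct curves will do. If $\chi(S)\le-2$, then
$S$ contains a one-holed torus, or a pair of pants with two cuffs in
$\partial S$. Call it $Y$, let $\alpha$ be its frontier, and let $Z$ be the
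other side. Both $\chi(Y)$ and $\chi(Z)$ are negative.

We first fill $S$ using several curves. Choose disjoint essential arcs in $Y$
and in $Z$, with ends on $\alpha$, that cut each into disks and collars of
$\partial S$. Let $a$ be one of them, and let $a'$ be an essential arc on the
other side. Divide $\alpha$ into four intervals. Thicken $a$ to a band
attached along the first and third, and $a'$ to a band attached along the
second and fourth. Exchanging the two bands between $Y$ and $Z$ gives a new
decomposition of $S$ with the same two Euler characteristics. Its frontier
consists of two copies of $a$ and two of $a'$.

Let $b$ be a component of this frontier. It is two-sided, contains a copy of
$a$, and forms no bigon with $\alpha$. If it bounded a M\"obius band, its
intersection number with the separating curve $\alpha$ would be divisible by
4. Then $b$ would be the whole frontier, whose sides both have $\chi<0$, a
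contradiction. So $b$ is a curve crossing $\alpha$, and any curve that
crosses neither $\alpha$ nor $b$ can be isotoped off $a$. Doing this for each
$a$, we obtain finitely many two-sided curves that cross $\alpha$ and
together with $\alpha$ cross every curve.

It remains to replace two of these curves, $b$ and $b'$, by one, and repeat.
Twisting $b'$ about $\alpha$ preserves the property just stated, so by Lemma
\ref{twist}(a,b) we may assume that $b'$ crosses $b$. Let $b''$ be the image
of $b'$ under a high power of the twist about $b$, so that
$d_b(\alpha,b'')>2$. By Lemma \ref{twist}(a), $b''$ crosses $\alpha$, and a
curve that crosses neither $\alpha$ nor $b''$ does not cross $b$. Such a
curve is fixed by the twist about $b$, so it does not cross $b'$ either.
Hence $b''$ can replace $b$ and $b'$. \qed

\subsection{The remaining surfaces}

If $\chi(S)\ge-1$, then $MCG(S)$ is virtually abelian unless $S$ is the
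one-holed torus, the torus or $\#^3\R P^2$; see \cite{fm,kor,stu}. The
one-holed torus was treated in Section \ref{proof}. Capping off its boundary
identifies its mapping class group and its curves with those of the torus
\cite{fm}. This gives (1) and (2) for the torus.

The surface $\#^3\R P^2$ has $\chi=-1$, so it has no D-subgroups. It contains
a unique curve $\mu$ with orientable complement \cite[Lemma 2.1]{sch}.
Cutting along $\mu$ gives a one-holed torus $Y$ and an isomorphism
$MCG(S)\cong MCG(Y)\cong GL_2(\Z)$ \cite{bc}. Any other curve lies in $Y$ or
meets it in essential arcs, and each such arc is disjoint from exactly one
curve of $Y$. So the stabilizer of any curve other than $\mu$ has a subgroup
of finite index that fixes a curve of $Y$. A quasi-homomorphism bounded on
that subgroup is bounded on the whole stabilizer. Thus Theorem \ref{main} for
$S$ follows from the theorem for $Y$.

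\begin{thebibliography}{99}

\bibitem{beh} J. Behrstock, Asymptotic geometry of the mapping class group
and Teichm\"uller space, {\it Geom. Topol.} 10 (2006), 1523--1578.

\bibitem{bbf} M. Bestvina, K. Bromberg and K. Fujiwara, Constructing group
actions on quasi-trees and applications to mapping class groups, {\it Publ.
Math. IH\'ES} 122 (2015), 1--64.

\bibitem{bf02} M. Bestvina and K. Fujiwara, Bounded cohomology of subgroups
of mapping class groups, {\it Geom. Topol.} 6 (2002), 69--89.

\bibitem{bf07} M. Bestvina and K. Fujiwara, Quasi-homomorphisms on mapping
class groups, arXiv:math/0702273.

\bibitem{bc} J. Birman and D. Chillingworth, On the homeotopy group of a
non-orientable surface, {\it Proc. Cambridge Philos. Soc.} 71 (1972),
437--448.

\bibitem{bow} B. Bowditch, A topological characterisation of hyperbolic
groups, {\it J. Amer. Math. Soc.} 11 (1998), 643--667.

\bibitem{cal} D. Calegari, {\it scl}, MSJ Memoirs 20, 2009.

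\bibitem{fm} B. Farb and D. Margalit, {\it A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{fft} T. Fern\'os, M. Forester and J. Tao, Effective quasimorphisms
on right-angled Artin groups, arXiv:1602.05637.

\bibitem{fuj} K. Fujiwara, The second bounded cohomology of a group acting on
a Gromov-hyperbolic space, {\it Proc. London Math. Soc.} 76 (1998), 70--94.

\bibitem{hw} Z. Huangfu and R. Wan, Relative bounded cohomology on groups
with contracting elements, arXiv:2409.20348.

\bibitem{kor} M. Korkmaz, Mapping class groups of nonorientable surfaces,
{\it Geom. Dedicata} 89 (2002).

\bibitem{llr} C. Leininger, A. Lenzhen and K. Rafi, Limit sets of
Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation,
{\it J. Reine Angew. Math.} 737 (2018), 1--32.

\bibitem{man} J. Mangahas, Uniform uniform exponential growth of subgroups of
the mapping class group, {\it Geom. Funct. Anal.} 19 (2010), 1468--1480.

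\bibitem{mm1} H. Masur and Y. Minsky, Geometry of the complex of curves I,
{\it Invent. Math.} 138 (1999), 103--149.

\bibitem{mm2} H. Masur and Y. Minsky, Geometry of the complex of curves II,
{\it Geom. Funct. Anal.} 10 (2000), 902--974.

\bibitem{pz} H. Petyt and A. Zalloum, with D. Spriano, Constructing metric
spaces from systems of walls, arXiv:2404.12057.

\bibitem{rs} K. Rafi and S. Schleimer, Covers and the curve complex, {\it
Geom. Topol.} 13 (2009), 2141--2162.

\bibitem{sch} M. Scharlemann, The complex of curves on nonorientable
surfaces, {\it J. London Math. Soc.} 25 (1982), 171--184.

\bibitem{stu} M. Stukow, Dehn twists on nonorientable surfaces, {\it Fund.
Math.} 189 (2006), 117--147.

\end{thebibliography}

\end{document}
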